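\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\haussdim}{\mathrm{dim_H}\,}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\indicate}[1]{\mathbf{1}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{An Elementary Proof of the Dimension Formula for SLE on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that for $4<\kappa<8$ the real points visited by
chordal SLE$(\kappa)$ form a set of Hausdorff dimension $2-8/\kappa$,
almost surely. The probability of hitting two small intervals is bounded,
with an explicit constant, by stopping a supermartingale that is a sum of
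two products of powers. No distortion theorems, harmonic measure estimates
or hypergeometric identities are needed.
\end{abstract}

\section{Introduction}

Rohde and Schramm \cite{RS05} showed that SLE$(\kappa)$ is generated by a
curve, and Beffara \cite{Bef08} found the Hausdorff dimension of that curve.
In computations of this kind the upper bound comes from the probability of
visiting one small set, while the lower bound requires the probability of
visiting two. The second estimate is usually where the work lies, because
the curve may approach the second set, and so change the geometry around it,
before it reaches the first.

This paper concerns the real points of a chordal SLE$(\kappa)$ curve
$\gamma$ from $0$ to $\infty$ in the upper half plane. The curve touches
$\R$ only at the origin when $\kappa\le4$, and it covers $\R$ when
$\kappa\ge8$. For the remaining values we give a new proof of the following
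theorem, due to Alberts and Sheffield \cite{AS08} and, independently, to
Schramm and Zhou \cite{SZ10}.

\begin{theorem}\label{main}
If $4<\kappa<8$, then with probability one
$\haussdim(\gamma[0,\infty)\cap\R)=2-8/\kappa$.
\end{theorem}

Alberts and Sheffield bound the probability of hitting two intervals by
controlling how close the curve comes to one of them before it hits the
other. This takes distortion theorems, a Schwarz--Christoffel map and
several harmonic measure estimates. Miller and Wu \cite{MW17} extended the
theorem to SLE$(\kappa,\rho)$ through the coupling with the Gaussian free
field. Wang and Wu \cite{WW15} reproved that extension by a change of
measure and a sum over scales, building on Lawler's work on boundary
Minkowski content \cite{Law15}.

The closest argument to ours, and the simplest earlier one we know, is that
of Schramm and Zhou. They study the points $x$ at which a local martingale
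$M^x$ becomes large. They relate these points to the curve by the Koebe
theorem, and they use extremal length to find the limit of $M^x$ when $x$ is
swallowed. Their two-point bound comes from multiplying $M^xM^y$ by a
hypergeometric factor that makes it a local martingale, and then estimating
that factor.

We keep their $M^x$ and their idea of dominating $M^xM^y$ by a process to
which optional stopping applies. Two observations replace the steps just
listed. First, the Loewner map is convex to the right of the hull, and this
alone forces $M^x$ to be large when the curve hits an interval ending at $x$
(Lemma \ref{large}). Second, $M^xM^y$ is dominated by an elementary
supermartingale, whose drift is negative simply because $r^{2-8/\kappa}$
increases with $r$ (Lemma \ref{super}). We have not found this
supermartingale in the literature. The two observations give the
two-interval estimate of \cite{AS08} in a few lines. The other steps are
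standard, and we prove them too, so that only stochastic calculus and the
basic facts in Section \ref{prelim} are assumed.

\subsection{Preliminaries}\label{prelim}

Throughout,
\[
a=2/\kappa\in(1/4,1/2),\qquad \beta=4a-1\in(0,1),
\]
so the dimension we are after is $1-\beta$. Let $B$ be a standard Brownian
motion with its usual filtration $(\F_t)$. After a linear change of time,
SLE$(\kappa)$ is defined by
\[
\partial_tg_t(z)=\frac{a}{g_t(z)-B_t},\qquad g_0(z)=z.
\]
For $x>0$ put $X^x_t=g_t(x)-B_t$. This is a Bessel process of dimension
$2a+1<2$, so it reaches zero at an almost surely finite time $T_x$, the
swallowing time of $x$. If $0<x<y$, then $T_x\le T_y$ and
$0<X^x_t<X^y_t$ for $t<T_x$. Writing $X=X^x$ and $Y=X^y$, the Loewner
equation and It\^o's formula give, for $t<T_x$,
\begin{gather}
\partial_t\log g_t'(x)=-\frac{a}{X_t^2},\qquad
\partial_t\log(Y_t-X_t)=-\frac{a}{X_tY_t},\label{ode}\\
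d\log X_t=\frac{a-1/2}{X_t^2}\,dt-\frac{dB_t}{X_t}.\label{sde}
\end{gather}

We use the following facts about the curve; see \cite{RS05} and
\cite[Chapter 6]{Law05}. It is continuous and adapted. Its law is invariant
under reflection in the imaginary axis and under
$\gamma(t)\mapsto r^{-1}\gamma(r^2t)$ for $r>0$. The time $T_x$ is the first
time it hits $[x,\infty)$, and if $\gamma(T_x)\ne x$ then it never visits
$x$. (These last two statements are deterministic, and
\cite[Lemma 2.1]{Zha26} has detailed proofs.) Consequently, for
$0<\epsilon<x$,
\[
D(x,\epsilon):=\{T_{x-\epsilon}<T_x\}
\]
is the event that $\gamma$ meets $[x-\epsilon,x)$, and on this event
$\gamma(T_{x-\epsilon})\in[x-\epsilon,x)$. Since $T_x$ is nondecreasing and
left-continuous in $x$, the indicator of $D(x,\epsilon)$ is jointly
measurable in $x$ and the sample point.

Optional stopping will be used in this form: if $L$ is a nonnegative
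continuous local supermartingale on $[0,T_x)$ and $\sigma\le\tau$ are
stopping times, then
\begin{equation}\label{stop}
\expect\bigl[L_\tau\indicate{\tau<T_x}\mid\F_\sigma\bigr]
\le L_\sigma\indicate{\sigma<T_x}.
\end{equation}
To see this, take localizing times $S_n<T_x$ increasing to $T_x$. Then
$\expect[L_\tau\indicate{\tau\le S_n}\mid\F_\sigma]\le
L_\sigma\indicate{\sigma\le S_n}$, and monotone convergence applies.

The next lemma is the usual zero-one law \cite{Bef04}, argued as in
\cite{SZ10}.

\begin{lemma}\label{zeroone}
There is a constant that equals $\haussdim(\gamma[0,\infty)\cap\R)$ almost
surely.
\end{lemma}

\begin{proof}
The variables $\haussdim(\gamma[0,2^n]\cap\R)$, $n\in\mathbb{Z}$, are
nondecreasing in $n$ and, by scaling, identically distributed. They are
therefore almost surely equal. Letting $n\to\infty$ identifies their common
value with $\haussdim(\gamma[0,\infty)\cap\R)$. Letting $n\to-\infty$ shows
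that it is $\F_{0+}$-measurable, so Blumenthal's law applies.
\end{proof}

\subsection{Method of Computing the Dimension}

Two lemmas reduce the theorem to estimates on the events $D(x,\epsilon)$.
They are the first and second moment methods used in \cite{AS08,SZ10}, and
the random measures below are modelled on those of \cite{SZ10}. In both
lemmas $c$ and $C$ are positive constants, and the hypotheses are required
for all $x,y\in[1,2]$ and $0<\epsilon\le1/2$.

\begin{lemma}\label{upper}
Suppose that
\begin{equation}\label{H1}
\prob(D(x,\epsilon))\le C\epsilon^\beta.
\end{equation}
Then $\haussdim(\gamma[0,\infty)\cap\R)\le1-\beta$ almost surely.
\end{lemma}

\begin{proof}
Divide $[1,2)$ into $n$ half-open intervals of length $1/n$, and let $V_n$
be the number of them that $\gamma$ meets. Then
$\expect V_n\le Cn^{1-\beta}$, so $\liminf_n n^{\beta-1}V_n$ is almost
surely finite by Fatou's lemma. This quantity bounds the
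$(1-\beta)$-dimensional Hausdorff measure of $\gamma[0,\infty)\cap[1,2)$.
Countably many scaled and reflected copies of $[1,2)$ cover
$\R\setminus\{0\}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
Suppose that
\begin{align}
\prob(D(x,\epsilon))&\ge c\epsilon^\beta,\label{H2}\\
\prob(D(x,\epsilon)\cap D(y,\epsilon))
&\le C\epsilon^{2\beta}(y-x)^{-\beta}\qquad(x<y).\label{H3}
\end{align}
Then for each $s\in(0,1-\beta)$ we have
$\haussdim(\gamma[0,\infty)\cap\R)\ge s$ with positive probability.
\end{lemma}

\begin{proof}
For $n\ge2$ let $\mu_n$ be the measure on $[1,2]$ whose density at $x$ is
$n^\beta\mathbf{1}_{D(x,1/n)}$. It is carried by the points within distance
$1/n$ of the compact set $A=\gamma[0,T_2]\cap\R$. Put
\[
m_n=\mu_n([1,2]),\qquad
I_n=\iint\frac{\mu_n(dx)\,\mu_n(dy)}{|x-y|^s},\qquad
R_n=\frac{m_n^2}{I_n},
\]
with $R_n=0$ if $m_n=0$. Note that $R_n\le1$, because $|x-y|\le1$. By
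\eqref{H2}, $\expect m_n\ge c$. By \eqref{H3} and $\beta+s<1$,
$\expect I_n\le K$ for a finite $K$ independent of $n$. The Cauchy--Schwarz
inequality gives $c^2\le(\expect m_n)^2\le K\,\expect R_n$. By Fatou's lemma
for $1-R_n$, the variable $R=\limsup_nR_n$ has mean at least $c^2/K$, so it
is positive with positive probability.

It remains to show that the $s$-dimensional Hausdorff measure of $A$ is at
least $R$. Take a cover of $A$ by bounded open intervals $U_i$. Passing to a
finite subcover and merging intervals that overlap does not increase
$\sum|U_i|^s$, as $s<1$. We may thus assume that the $U_i$ are disjoint and
finite in number. For all large $n$ their union carries $\mu_n$, and then
\[
m_n^2=\Bigl(\sum_i\mu_n(U_i)\Bigr)^2
\le\sum_i\frac{\mu_n(U_i)^2}{|U_i|^s}\,\sum_i|U_i|^s
\le I_n\sum_i|U_i|^s.
\]
Hence $\sum|U_i|^s\ge R$.
\end{proof}

We prove \eqref{H1} and \eqref{H2} in Section \ref{one}, and \eqref{H3} in
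Section \ref{two}.

\section{The One-Interval Estimate}\label{one}

Following \cite{SZ10}, define
\[
M^x_t=\left(\frac{g_t'(x)}{X^x_t}\right)^{\beta},\qquad t<T_x.
\]
Since $2a-1/2=\beta/2$, equations \eqref{ode} and \eqref{sde} give
\[
d\log M^x_t=\frac{\beta}{X^x_t}\,dB_t
-\frac12\left(\frac{\beta}{X^x_t}\right)^2dt,
\]
so $M^x$ is a positive local martingale on $[0,T_x)$. The following lemma
holds for every continuous driving function. The monotonicity in its proof
is well known; it is used, for example, in \cite[Lemma 2.2]{WW15}.

\begin{lemma}\label{large}
On the event $D(x,\epsilon)$ we have
$M^x_{T_{x-\epsilon}}\ge\epsilon^{-\beta}$.
\end{lemma}

\begin{proof}
Let $t<T_{x-\epsilon}$. By \eqref{ode},
$g_t'(v)=\exp\bigl(-a\int_0^t(X^v_r)^{-2}\,dr\bigr)$, which is nondecreasing
in $v\in[x-\epsilon,x]$. Therefore
\[
X^x_t-X^{x-\epsilon}_t=\int_{x-\epsilon}^xg_t'(v)\,dv\le\epsilon\,g_t'(x).
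\]
As $t\uparrow T_{x-\epsilon}$ we have $X^{x-\epsilon}_t\to0$, while $X^x_t$
and $g_t'(x)$ remain continuous and positive because $T_{x-\epsilon}<T_x$.
So $X^x_t\le\epsilon\,g_t'(x)$ at $t=T_{x-\epsilon}$.
\end{proof}

\begin{corollary}\label{conditional}
If $0<\epsilon<x$ and $\sigma\le T_{x-\epsilon}$ is a stopping time, then
\[
\prob(D(x,\epsilon)\mid\F_\sigma)
\le\epsilon^\beta M^x_\sigma\indicate{\sigma<T_x}.
\]
In particular $\prob(D(x,\epsilon))\le(\epsilon/x)^\beta$, and \eqref{H1}
holds.
\end{corollary}

\begin{proof}
With $\tau=T_{x-\epsilon}$, Lemma \ref{large} says that
$\mathbf{1}_{D(x,\epsilon)}\le\epsilon^\beta M^x_\tau\indicate{\tau<T_x}$.
Apply \eqref{stop}. For the last statement take $\sigma=0$.
\end{proof}

The matching lower bound comes from the classical formula for the hitting
probability \cite[Lemma 6.6]{RS05}, which \cite{AS08} and \cite{SZ10} both
quote. We include its proof for completeness.

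\begin{proposition}\label{exact}
Let $F(z)=\int_0^zv^{\beta-1}(1-v)^{-2a}\,dv$ for $0\le z\le1$. Then for
$0<\epsilon<x$,
\[
\prob(D(x,\epsilon))=\frac{F(\epsilon/x)}{F(1)}
\ge\frac{(\epsilon/x)^\beta}{\beta F(1)}.
\]
In particular \eqref{H2} holds.
\end{proposition}

\begin{proof}
Note that $F(1)<\infty$, since $\beta>0$ and $2a<1$. Write
$T=T_{x-\epsilon}$, $X=X^{x-\epsilon}$, $Y=X^x$ and $Z=(Y-X)/Y\in(0,1)$. By
\eqref{ode} and \eqref{sde}, for $t<T$,
\[
dZ_t=\frac{Z_t}{Y_t^2}\left(1-a-\frac{a}{1-Z_t}\right)dt
+\frac{Z_t}{Y_t}\,dB_t.
\]
As $zF''(z)/(2F'(z))=a-1+a/(1-z)$, It\^o's formula gives
\[
dF(Z_t)=Z_t^\beta(1-Z_t)^{-2a}\,Y_t^{-1}\,dB_t.
\]
Thus $F(Z)$ is a bounded local martingale. It converges as $t\uparrow T$ and
has finite quadratic variation. Hence $Z_t$ has a limit $Z_*$, with
$\expect F(Z_*)=F(\epsilon/x)$, and
$\int_0^TZ_t^{2\beta}Y_t^{-2}\,dt<\infty$.

If $T<T_x$, then $Z_*=1$. If $T=T_x$, then $\log Y_t\to-\infty$. This forces
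$\int_0^TY_t^{-2}\,dt=\infty$, since otherwise both integrals in equation
\eqref{sde} for $Y$ would converge. So $Z_*=0$ in this case. It follows that
$\expect F(Z_*)=F(1)\prob(T<T_x)$. Finally, $F(z)\ge z^\beta/\beta$.
\end{proof}

\section{The Two-Interval Estimate}\label{two}

Fix $0<x<y$ and write $X=X^x$, $Y=X^y$. The one-interval estimate suggests
giving the weight $x^{-\beta}(y-x)^{-\beta}$ to a route from $0$ to $x$ to
$y$, and the weight $y^{-\beta}(y-x)^{-\beta}$ to a route from $0$ to $y$ to
$x$. We add the two weights and transport them by the Loewner flow, setting
\[
N_t=Q_t\bigl(X_t^{-\beta}+Y_t^{-\beta}\bigr),\qquad
Q_t=\left(\frac{g_t'(x)\,g_t'(y)}{Y_t-X_t}\right)^{\beta},\qquad t<T_x.
\]
The first term alone has positive drift, but the drift of the second more
than cancels it.

\begin{lemma}\label{super}
On $[0,T_x)$ the process $N$ is a local supermartingale, and
$N_t\ge M^x_tM^y_t$.
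\end{lemma}

\begin{proof}
We have
\[
N_t=M^x_t\left(\frac{g_t'(y)}{Y_t-X_t}\right)^{\beta}
+M^y_t\left(\frac{g_t'(x)}{Y_t-X_t}\right)^{\beta}.
\]
The first term is at least $M^x_tM^y_t$, because $Y_t-X_t<Y_t$. Each term is
a local martingale times a continuously differentiable function of $t$. By
\eqref{ode}, the logarithmic derivatives of these two functions are
\[
a\beta\left(\frac1{X_tY_t}-\frac1{Y_t^2}\right)
=a\beta\,\frac{Y_t-X_t}{X_tY_t^2}
\qquad\text{and}\qquad
a\beta\left(\frac1{X_tY_t}-\frac1{X_t^2}\right)
=-a\beta\,\frac{Y_t-X_t}{X_t^2Y_t}.
\]
Multiplying them by $Q_tX_t^{-\beta}$ and $Q_tY_t^{-\beta}$ respectively and
adding, we find that the drift of $N$ is
\[
a\beta\,Q_t\,\frac{Y_t-X_t}{X_t^2Y_t^2}\,
\bigl(X_t^{1-\beta}-Y_t^{1-\beta}\bigr).
\]
This is negative, since $X_t<Y_t$ and $\beta<1$.
\end{proof}

\begin{proposition}\label{twointerval}
For all $0<\epsilon<x<y$,
\[
\prob(D(x,\epsilon)\cap D(y,\epsilon))
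\le\epsilon^{2\beta}\,\frac{x^{-\beta}+y^{-\beta}}{(y-x)^\beta}.
\]
In particular \eqref{H3} holds with $C=2$.
\end{proposition}

\begin{proof}
Let $\sigma=T_{x-\epsilon}$. Then $\sigma\le T_{y-\epsilon}$, and
$D(x,\epsilon)=\{\sigma<T_x\}$ belongs to $\F_\sigma$. Using Corollary
\ref{conditional} at $y$, Lemma \ref{large} at $x$, Lemma \ref{super} and
\eqref{stop}, in that order,
\begin{align*}
\prob(D(x,\epsilon)\cap D(y,\epsilon))
&\le\epsilon^\beta\,\expect\bigl[M^y_\sigma\indicate{\sigma<T_x}\bigr]\\
&\le\epsilon^{2\beta}\,
\expect\bigl[M^x_\sigma M^y_\sigma\indicate{\sigma<T_x}\bigr]\\
&\le\epsilon^{2\beta}\,\expect\bigl[N_\sigma\indicate{\sigma<T_x}\bigr]
\le\epsilon^{2\beta}N_0.\qedhere
\end{align*}
\end{proof}

Proposition \ref{twointerval} contains the main estimate of \cite{AS08}. It
allows the intervals to be adjacent or to overlap, which is why Lemma
\ref{lower} needed no separate treatment of nearby points.

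\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{zeroone} the dimension is almost surely a constant $d$.
Corollary \ref{conditional} and Lemma \ref{upper} give $d\le1-\beta$.
Propositions \ref{exact} and \ref{twointerval}, with Lemma \ref{lower}, give
$d\ge s$ for every $s\in(0,1-\beta)$. Hence $d=1-\beta=2-8/\kappa$.
\end{proof}

\end{document}
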